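\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ur}{\underline r}
\newcommand{\ut}{\underline t}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\ri}{ri}

\title[Localization for all functions on a lattice]{A localization formula for all functions on a lattice and maximal domains of quasi--polynomiality}
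\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Concini, Procesi and Vergne proved a localization formula in a space $\cF(X)$ of finite rank, which contains the partition function $\cP_X$ of a list of vectors $X$. It implies that each $f\in\cF(X)$ equals a quasi--polynomial $f^\tau$ on $\tau-B(X)$, where $\tau$ is a tope and $B(X)$ the zonotope.
\smallskip

We prove a localization formula for every function on the lattice, centered at an arbitrary compact convex set. For $f\in\cF(X)$ we deduce the largest star--shaped domain on which $f=f^\tau$, and we find exactly the lattice points at which this equality holds for all $f$. We classify the big cells $\fc$ for which $\fc-B(X)$ is a maximal domain of quasi--polynomiality of $\cP_X$. Finally, the full set where $\cP_X$ equals the quasi--polynomial of a cell can encode any Diophantine equation.
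\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in a real vector space $V$ of dimension $s$, and let $X$ be a finite list of non zero vectors of $\Gamma$ which spans $V$. We write $C(X)$ for the cone generated by $X$ and $B(X):=\{\sum_{a\in X}t_aa,\ 0\le t_a\le1\}$ for the {\it zonotope}. When $C(X)$ is pointed, the {\it partition function} $\cP_X(\gamma)$ is the number of solutions of $\sum k_aa=\gamma$ with all $k_a\in\NN=\{0,1,\dots\}$.

The spans of the sublists of $X$ are the {\it rational} subspaces. The rational hyperplanes cut $V$ into open cones, the {\it topes}. A vector is {\it singular} if it lies in $C(Y)$ for a sublist $Y$ not spanning $V$, and the {\it big cells} are the connected components of the set of non singular vectors. A function on $\Gamma$ is a {\it quasi--polynomial} if its restrictions to the cosets of a sublattice of finite index are polynomials. Equality of two functions on a subset of $V$ always refers to the lattice points of that subset.

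Set $\nabla_af(\gamma):=f(\gamma)-f(\gamma-a)$ and $\nabla_Y:=\prod_{a\in Y}\nabla_a$. The space $DM(X)$ of Dahmen and Micchelli \cite{DM} consists of the functions killed by $\nabla_{X\setminus H}$ for all rational hyperplanes $H$. They are quasi--polynomials. De Concini, Procesi and Vergne \cite{DPV1} introduced the larger space $\cF(X)$ of those $f$ for which $\nabla_{X\setminus\ur}f$ is supported on $\ur$ for all rational $\ur$. It has finite rank and contains $\cP_X$. Given a tope $\tau$, their localization theorem writes $f\in\cF(X)$ as an element $f^\tau$ of $DM(X)$ plus explicit terms vanishing on $\tau-B(X)$. It leads to a short proof that $\cP_X$ equals a quasi--polynomial $\cP_X^\fc$ on $\fc-B(X)$ for each big cell $\fc$, a result of \cite{DM}, \cite{SV1}.
\smallskip

Our main result removes every hypothesis on $f$. Fix a scalar product on $V$ and any non empty compact convex set $K\subset V$. We introduce
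$$\cF_K(X):=\{f\,|\,\nabla_{X\setminus\ur}f\text{ is supported on }K+\ur\text{ for all rational }\ur\}.$$
We show (Theorem \ref{main}) that {\it every} function $f$ on $\Gamma$ agrees on $K-B(X)$ with a unique element $I_K^Xf$ of $\cF_K(X)$, and that
$$f=\sum_{u\in V}\cP_X^u*I_{K^u}^{X_u}(\nabla_{X\setminus X_u}f).$$
Here $X_u=X\cap u^\perp$, the function $\cP_X^u$ is the partition function of $X\setminus X_u$ polarized by $u$, and $K^u$ is the translate by $u$ of the face of $K$ on which $u$ is maximal. The sum is locally finite, and the term of index $u$ is supported at distance at least $\|u\|$ from $K-B(X)$. For $K$ a generic point and $f\in\cF(X)$, this is the formula which \cite{DPV1} attaches to a scalar product.

We then use the case $K=\{0\}$, which is not generic, to make the domain in the localization theorem optimal. For each $f\in\cF(X)$, we find the largest open set, star--shaped with respect to the interior of $-B(X)$, on which $f=f^\tau$. It is the complement of finitely many cones, and it is read off from the values of $f$ on $-B(X)$ (Theorem \ref{sharp}). We also determine exactly the set of $\gamma$ such that $f(\gamma)=f^\tau(\gamma)$ for all $f\in\cF(X)$ (Theorem \ref{common}). It can have infinitely many points outside $\tau-B(X)$.

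It is remarked in \cite{DPV1} that the sets $\fc-B(X)$ are often maximal domains of quasi--polynomiality for $\cP_X$. We settle when this is so, in two precise senses (Theorem \ref{maximal}). A set $\fc-B(X)$, with $\fc\subset C(X)$, is maximal among open convex domains if and only if $X$ lies on $s$ half--lines. For $s\ge2$, it contains all the points where $\cP_X=\cP_X^\fc$ if and only if $X$ is a basis of $\Gamma$. One might finally hope to describe all these points by linear inequalities and congruences. Theorem \ref{dioph} shows that this is impossible.
\smallskip

Several earlier results are close to ours. Decompositions of the above shape are known for particular functions. They were obtained by Paradan \cite{Pa} for partition functions (see also \cite{SV2}), by Boysal--Vergne \cite{BoV} for Bernoulli series, and by Loizides--Meinrenken \cite{LM} for Verlinde sums. The interpolation property of $\cF_K(X)$ is due to Dahmen--Micchelli \cite{DM} when $K$ is a generic point, and it is known that the rank of $\cF(X)$ is the number of lattice points of $B(X)$ (see \cite{CM}). For the partition function, the equality on our enlarged domain also follows from a formula of Berline--Vergne \cite{BV}, recalled in \S\ref{cells}. In that case our contribution is the maximality. Semigroup conditions like those of Theorem \ref{common} occur in Perling's vanishing theorems for toric varieties \cite{Pe}.

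Our proofs are elementary. They combine the convolution identities of \cite{DPV1} with an induction on the distance to $K-B(X)$. The idea of such an induction comes from the work of \v Spenko--Van den Bergh \cite{SVdB} on derived categories, where weights are ordered by dilations of the zonotope.

\section{Special functions and convex sets}

\subsection{Basic notations}
We denote by $\cC[\Gamma]$ the space of all functions on $\Gamma$ with values in $\ZZ$. Nothing changes for values in $\mathbb Q$, $\RR$ or $\mathbb C$. The characteristic function of a point $\gamma$ is $\delta_\gamma$, and the scalar product of $V$ is $(u,v)$.

Until \S\ref{generic} we do not assume that $X$ spans $V$, and $X$ may be empty. Sublists are regarded as sets of indices. For $Y\subset X$, let $\langle Y\rangle$ be its span and $a_Y$ the sum of its elements, so that
\begin{equation}\label{expand}
\nabla_Yf(\gamma)=\sum_{J\subset Y}(-1)^{|J|}f(\gamma-a_J).
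\end{equation}

A vector $u\in V$ divides $X$ into three sublists $X_u^+$, $X_u$, $X_u^-$, on which $(u,a)$ is respectively positive, zero and negative. We set $\sigma_u:=a_{X_u^-}$. Among the sublists $J$ of $X\setminus X_u$, the list $X_u^-$ is the only one which minimizes $(u,a_J)$. The face of $-B(X)$ on which $u$ is maximal is $-\sigma_u-B(X_u)$. Finally, we set
$$N_u:=\sum_{a\in X}\NN\,|(u,a)|\subset\RR_{\ge0}.$$

\subsection{The functions $\cP_X^u$}
We define
$$\cP_X^u:=(-1)^{|X_u^-|}\sum_k\delta_{\sum k_aa},$$
where $k=(k_a)_{a\in X\setminus X_u}$ runs over the families of integers with $k_a\ge0$ for $a\in X_u^+$ and $k_a\le-1$ for $a\in X_u^-$. In particular $\cP_X^0=\delta_0$. These are the special functions of \cite{DPV1}, and the next lemma restates the properties used there.

\begin{lemma}\label{special}
Let $g\in\cC[\Gamma]$ be supported on $\{v\,|\,(u,v)=c\}$. Then $\cP_X^u*g$ is well defined and has the following properties.
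\begin{enumerate}[i)]
\item For each $Y\subset X$, we have $\nabla_{X\setminus Y}(\cP_X^u*g)=\cP_Y^u*\nabla_{X_u\setminus Y}g$.
\item If $(\cP_X^u*g)(\gamma)\ne0$, each point of $\gamma+B(X)$ has the form $\mu+w$, with $g(\mu)\ne0$, $w\in\langle X\rangle$ and $(u,w)\ge0$.
\item If $(\cP_X^u*g)(\gamma)\ne0$, then $(u,\gamma+\sigma_u)-c\in N_u$. If $(u,\gamma+\sigma_u)=c$, then $(\cP_X^u*g)(\gamma)=(-1)^{|X_u^-|}g(\gamma+\sigma_u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A term of the convolution at $\gamma$ comes from an equality $\gamma=\mu+\sum k_aa$ with $g(\mu)\neq0$. This gives
$$(u,\gamma+\sigma_u)-c=\sum_{a\in X_u^+}k_a|(u,a)|+\sum_{a\in X_u^-}(-k_a-1)|(u,a)|.$$
So there are finitely many terms, and {\it iii)} holds. For {\it ii)}, observe that $(k_a+t)(u,a)\ge0$ when $0\le t\le1$.

The function $\cP_X^u$ is the convolution of the factors $\sum_{k\ge0}\delta_{ka}$, $a\in X_u^+$, and $-\sum_{k\le-1}\delta_{ka}$, $a\in X_u^-$. The operator $\nabla_a$ sends the factor of index $a$ to $\delta_0$. To get {\it i)}, we let $\nabla_a$ act on this factor when $a\notin X_u$, and on $g$ when $a\in X_u$.
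\end{proof}

\subsection{Nearest points}
Let $K\subset V$ be non empty, compact and convex, and let $p_Kx$ be the point of $K$ nearest to $x$. We set
$$K^u:=\{x\in V\,|\,x-p_Kx=u\}.$$
For $k\in K$, we have $p_K(k+u)=k$ exactly when $u$ attains its maximum on $K$ at $k$. Thus $K^u$ is the translate by $u$ of a face of $K$. It is non empty, compact and convex, and $K^0=K$. Faces add under Minkowski sums, so
\begin{equation}\label{tile}
(K-B(X))^u=K^u-\sigma_u-B(X_u).
\end{equation}
If $x=k+u\in K^u$ and $y=l+v\in K^v$, then
\begin{equation}\label{monotone}
(v-u,y-x)=\|v-u\|^2+(v,l-k)+(u,k-l)\ge\|v-u\|^2.
\end{equation}

\section{The space of all functions}

\subsection{The spaces $\cF_K(X)$}
We fix a set $K$ as above.

\begin{definition}
The space $\cF_K(X)$ consists of the $f\in\cC[\Gamma]$ such that $\nabla_{X\setminus Y}f$ is supported on $K+\langle Y\rangle$ for every sublist $Y$ of $X$.
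\end{definition}

If $\ur=\langle Y\rangle$, then $\nabla_{X\setminus Y}=\nabla_{(X\cap\ur)\setminus Y}\nabla_{X\setminus\ur}$. So it is enough to impose the condition for the lists $Y=X\cap\ur$, as in the introduction. When $K=\{\beta\}$ we write $\cF_\beta(X)$. Thus $\cF_0(X)=\cF(X)$.

An element $g$ of $\cF_{K^u}(X_u)$ is supported on $K^u+\langle X_u\rangle$, where $u$ is constant. Hence $\cP_X^u*g$ is defined.

\begin{definition}
For $f\in\cC[\Gamma]$ and $u\in V$, the {\it coefficient} $c_u(f)$ is the restriction of $\nabla_{X\setminus X_u}f$ to the finite set $(K^u-B(X_u))\cap\Gamma$.
\end{definition}

In particular $c_0(f)$ is the restriction of $f$ to $K-B(X)$.

\subsection{Some properties of the coefficients}
We first show that a function is determined by its coefficients.

\begin{lemma}\label{unique}
If $f\ne0$, there is a vector $u$ with $c_u(f)\ne0$.
\end{lemma}
\begin{proof}
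Set $W:=K-B(X)$. Choose a point $\gamma$ of the support of $f$ at minimal distance from $W$, and set $u:=\gamma-p_W\gamma$. By Formula (\ref{tile}), the point $\mu:=\gamma+\sigma_u$ lies in $K^u-B(X_u)$.

For $J\subset X\setminus X_u$, the point $y_J:=\mu-a_J-u$ lies in $K-B(X_u)-a_J\subset W$. If $J\ne X_u^-$, then $(u,y_J)<(u,y_{X_u^-})$, so $y_J$ is not the point of $W$ nearest to $y_J+u=\mu-a_J$. Hence $\mu-a_J$ is at distance less than $\|u\|$ from $W$, and $f(\mu-a_J)=0$. Formula (\ref{expand}) now gives $\nabla_{X\setminus X_u}f(\mu)=\pm f(\gamma)\ne0$.
\end{proof}

\begin{lemma}\label{orth}
Let $g\in\cF_{K^u}(X_u)$. Then $c_u(\cP_X^u*g)$ is the restriction of $g$ to $K^u-B(X_u)$, and $c_v(\cP_X^u*g)=0$ for $v\ne u$.
\end{lemma}
\begin{proof}
By Lemma \ref{special} {\it i)},
$$\nabla_{X\setminus X_v}(\cP_X^u*g)=\cP_{X_v}^u*h,\qquad h:=\nabla_{X_u\setminus X_v}g.$$
For $v=u$ this function is $g$, which is the first claim.

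Assume that it is non zero at some $\gamma\in K^v-B(X_v)$, and choose a point $y$ in $K^v\cap(\gamma+B(X_v))$. The function $h$ is supported on $K^u+\langle X_u\cap X_v\rangle$. Hence Lemma \ref{special} {\it ii)}, applied to the list $X_v$, gives $y=x+w$ with $x\in K^u$, $w\in\langle X_v\rangle$ and $(u,w)\ge0$. Since $(v,w)=0$, we get $(v-u,y-x)\le0$. Formula (\ref{monotone}) forces $v=u$.
\end{proof}

\begin{lemma}\label{charact}
A function $f$ lies in $\cF_K(X)$ if and only if $c_u(f)=0$ for all $u\ne0$.
\end{lemma}
\begin{proof}
Necessity is the case $u=0$ of Lemma \ref{orth}.

Assume that $f\notin\cF_K(X)$. There are then a sublist $Y$ and a coset $\Delta$ of $\langle Y\rangle$, disjoint from $K$, such that the product $h$ of $\nabla_{X\setminus Y}f$ by the characteristic function of $\Delta$ is non zero. Apply Lemma \ref{unique} to $h$ and to the list $Y$. We obtain a vector $u$ and a point $\mu\in K^u-B(Y_u)$ with $\nabla_{Y\setminus Y_u}h(\mu)\ne0$. As $\Delta$ is stable under translation by the vectors of $Y$, this means that
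$$\mu\in\Delta,\qquad\nabla_{X\setminus Y_u}f(\mu)\ne0.$$
The set $K^u$ meets $\mu+B(Y_u)\subset\Delta$, so $u\ne0$. Moreover
$$\nabla_{X\setminus Y_u}f(\mu)=\sum_{J\subset X_u\setminus Y_u}(-1)^{|J|}(\nabla_{X\setminus X_u}f)(\mu-a_J),$$
and all the points $\mu-a_J$ lie in $K^u-B(X_u)$. Thus $c_u(f)\ne0$.
\end{proof}

\subsection{The main theorem}
We can now decompose the whole of $\cC[\Gamma]$.

\begin{theorem}[Localization formula]\label{main}
Let $X$ be any finite list of non zero vectors of $\Gamma$, and $K\subset V$ any non empty compact convex set.
\begin{enumerate}[i)]
\item Each $f\in\cC[\Gamma]$ agrees on $K-B(X)$ with a unique element $I_K^Xf$ of $\cF_K(X)$.
\item A bounded subset of $V$ contains only finitely many $u$ for which $\cF_{K^u}(X_u)\ne0$. For $g\in\cF_{K^u}(X_u)$, the support of $\cP_X^u*g$ is at distance at least $\|u\|$ from $K-B(X)$.
\item The map $(g_u)\mapsto\sum_u\cP_X^u*g_u$ is an isomorphism from $\prod_{u\in V}\cF_{K^u}(X_u)$ onto $\cC[\Gamma]$. Explicitly, every $f\in\cC[\Gamma]$ is the locally finite sum
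\begin{equation}\label{formula}
f=\sum_{u\in V}\cP_X^u*I_{K^u}^{X_u}(\nabla_{X\setminus X_u}f).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
If $f\in\cF_K(X)$ vanishes on $K-B(X)$, all its coefficients vanish by Lemma \ref{charact}, and $f=0$ by Lemma \ref{unique}. This proves the uniqueness in {\it i)}, for all $X$ and $K$.
\smallskip

Let us prove {\it ii)}. If $\cF_{K^u}(X_u)\ne0$, this uniqueness shows that $K^u-B(X_u)$ contains a lattice point. By Formula (\ref{tile}), so does $(K-B(X))^u$. The latter sets are pairwise disjoint, and their points are at distance $\|u\|$ from the compact set $K-B(X)$. The first claim follows.

On the support of $g$, the value of $u$ is $\|u\|^2+\max_Ku$. By Lemma \ref{special} {\it iii)}, each point $\gamma$ of the support of $\cP_X^u*g$ satisfies
$$(u,\gamma)\ge\|u\|^2+\max_Ku-(u,\sigma_u)=\|u\|^2+\max_{K-B(X)}u.$$
This gives the second claim. In particular the sums in {\it iii)} are locally finite, and their coefficients can be computed term by term.
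\smallskip

We prove the existence in {\it i)} by induction on $\dim V$, for all $X$ and $K$ at once. The case $V=0$ is trivial, so let $V\ne0$.

Assume first that $\ur:=\langle X\rangle\ne V$. For $\Delta=\gamma+\ur$, with $\gamma\in\Gamma$, and $Y\subset X$, we have
$$(K+\langle Y\rangle)\cap\Delta=(K\cap\Delta)+\langle Y\rangle,\qquad(K-B(X))\cap\Delta=(K\cap\Delta)-B(X).$$
The operators $\nabla_a$, $a\in X$, act separately on each such $\Delta$, so we can construct $I_K^Xf$ one coset at a time. If $K\cap\Delta$ is empty, we take zero. Otherwise we translate by $-\gamma$ and use the inductive hypothesis for the lattice $\Gamma\cap\ur$ and the convex set $(K-\gamma)\cap\ur$.

Assume now that $X$ spans $V$. For $u\ne0$, the list $X_u$ does not span $V$. By the previous case, the term $f_u$ of index $u$ in Formula (\ref{formula}) is defined. By Lemma \ref{orth}, we have $c_u(f_u)=c_u(f)$ and $c_v(f_u)=0$ for $v\ne u$. So the function $f_0:=f-\sum_{u\ne0}f_u$ satisfies $c_0(f_0)=c_0(f)$ and $c_u(f_0)=0$ for $u\ne0$. It agrees with $f$ on $K-B(X)$, and it lies in $\cF_K(X)$ by Lemma \ref{charact}. This completes the proof of {\it i)}.
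\smallskip

Finally, by Lemmas \ref{unique} and \ref{orth}, the equality $f=\sum_u\cP_X^u*g_u$ holds if and only if each $g_u$ agrees with $\nabla_{X\setminus X_u}f$ on $K^u-B(X_u)$. Hence {\it iii)} follows from {\it i)}.
\end{proof}

\begin{remark}
The operator $\nabla_{X\setminus Y}$ maps $\cF_K(X)$ to $\cF_K(Y)$, and uniqueness gives $\nabla_{X\setminus Y}I_K^X=I_K^Y\nabla_{X\setminus Y}$. Thus, when $X$ spans $V$, the function $I_K^Xf$ lies in $DM(X)$ if and only if $\nabla_{X\setminus H}f$ vanishes on $K-B(X\cap H)$ for every rational hyperplane $H$. Local criteria of this kind go back to \cite{DM} and \cite{J}.
\end{remark}

\subsection{Generic centers}\label{generic}
From now on $X$ spans $V$ and $s\ge1$. We call {\it flat} an affine subspace $\Delta=\gamma+\ur$, with $\gamma\in\Gamma$ and $\ur$ rational, and we set $X_\Delta:=X\cap\ur$. Let $DM(\Delta)$ be the space of functions supported on $\Delta$ and killed by $\nabla_{X_\Delta\setminus\ut}$ for all rational $\ut\subsetneq\ur$. It is the translate by $\gamma$ of the space $DM(X\cap\ur)$ of quasi--polynomials on $\Gamma\cap\ur$.

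We say that $\beta\in V$ is {\it generic} if its orthogonal projections $p_\Delta\beta$ on the flats are pairwise distinct. This excludes a countable union of proper affine subspaces.

Let $\tilde\cF(X)$ be the space of functions $f$ such that each $\nabla_{X\setminus\ur}f$ is supported on finitely many translates of $\ur$. By \cite{DPV2}, these are the multiplicity functions of the indices of transversally elliptic symbols on the torus representation with weights $X$.

\begin{theorem}\label{flats}
Let $\beta$ be generic. Every $f\in\cC[\Gamma]$ has a unique expansion
\begin{equation}\label{flatformula}
f=\sum_\Delta\cP_X^{p_\Delta\beta-\beta}*q_\Delta,\qquad q_\Delta\in DM(\Delta),
\end{equation}
indexed by all flats. The function $q_\Delta$ is the unique element of $DM(\Delta)$ which agrees with $\nabla_{X\setminus X_\Delta}f$ on $p_\Delta\beta-B(X_\Delta)$.

We have $f\in\cF(X)$ if and only if $q_\Delta=0$ whenever $0\notin\Delta$. We have $f\in\tilde\cF(X)$ if and only if only finitely many $q_\Delta$ are non zero.
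\end{theorem}
\begin{proof}
Take $K=\{\beta\}$, so that $K^u=\{\beta+u\}$. If $\cF_{\beta+u}(X_u)\ne0$, then $\Delta:=\beta+u+\langle X_u\rangle$ contains a lattice point. So it is a flat, and $u=p_\Delta\beta-\beta$.

Conversely, let $\Delta=\gamma+\ur$ be a flat and $u:=p_\Delta\beta-\beta$. The flat $\Delta+\langle X_u\rangle$ gives the same projection of $\beta$, so it equals $\Delta$, and $X_u=X_\Delta$. If $\ut\subsetneq\ur$ is rational, then $\beta+u+\ut$ contains no lattice point, since otherwise it would be another flat with this projection. It follows that $\cF_{\beta+u}(X_u)=DM(\Delta)$. The first part is thus a case of Theorem \ref{main}.

If $\nabla_{X\setminus\ur}f$ vanishes on $\Delta$, then $q_\Delta=0$. In the other direction, let $\ut$ be rational. By Lemma \ref{special} {\it i)}, the function $\nabla_{X\setminus\ut}(\cP_X^u*q_\Delta)$ is zero unless $\ur\subset\ut$, and in that case it is supported on the translate $\Delta+\ut$ of $\ut$. These two facts give both equivalences.
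\end{proof}

For $f\in\cF(X)$, Formula (\ref{flatformula}) is the decomposition of \cite{DPV1} associated to a scalar product, and for $f=\cP_X$ it is Paradan's formula.

\begin{example}
Let $\Gamma=\ZZ$, let $X$ consist of $m$ copies of $1$, and let $\beta=1/2$. The flats are $\RR$ and the integers. The function $q_\RR$ is the polynomial of degree less than $m$ which interpolates $f$ at $1-m,\dots,0$, and $q_{\{j\}}=(\nabla_1^mf)(j)\,\delta_j$. Formula (\ref{flatformula}) is Newton's interpolation formula with remainder.
\end{example}

\section{Domains of quasi--polynomiality}

\subsection{A basis of $\cF(X)$}
Set $Z:=-B(X)$, and let $Z^\circ$ be its interior. For $u\in V$, define the affine function
$$\ell_u(v):=(u,v+\sigma_u).$$
Its maximum on $Z$ is zero. Let $\cN$ be the finite set of unit vectors orthogonal to a rational hyperplane. The facet inequalities of $Z$ are $\ell_u\le0$, $u\in\cN$.

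We apply Theorem \ref{main} {\it i)} with $K=\{0\}$. For each $p\in Z\cap\Gamma$, we get a unique $\phi_p\in\cF(X)$ equal to $\delta_p$ on $Z$, and
\begin{equation}\label{basis}
f=\sum_{p\in Z\cap\Gamma}f(p)\,\phi_p\qquad\text{for all }f\in\cF(X).
\end{equation}

\begin{definition}
The {\it shadow} of a point $p\in Z$ is the closed affine cone
$$S(p):=\{v\in V\,|\,\ell_u(v)\ge0\text{ for all }u\in\cN\text{ such that }\ell_u(p)=0\}.$$
\end{definition}

This is the reflection through $p$ of the tangent cone to $Z$ at $p$.

\begin{lemma}\label{shadow}
Let $u\in V$.
\begin{enumerate}[i)]
\item If $\psi\in\cF_0(X_u)$, then $\cP_X^u*\psi\in\cF(X)$.
\item If $p\in Z\cap\Gamma$ and $\ell_u(p)=0$, then
$$\phi_p=(-1)^{|X_u^-|}\,\cP_X^u*I_0^{X_u}\delta_{p+\sigma_u},$$
and $\ell_u(\gamma)\in N_u$ whenever $\phi_p(\gamma)\ne0$.
\end{enumerate}
In particular, each $\phi_p$ is supported on $S(p)$.
\end{lemma}
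\begin{proof}
{\it i)} We have $\nabla_{X\setminus Y}(\cP_X^u*\psi)=\cP_Y^u*\nabla_{X_u\setminus Y}\psi$, and both factors are supported on $\langle Y\rangle$.

{\it ii)} The right hand side lies in $\cF(X)$ by {\it i)}. We use Lemma \ref{special} {\it iii)} with $c=0$. It shows that $\ell_u$ takes values in $N_u$ on the support of this function, and that this function equals $\delta_p$ on the face $Z\cap\{\ell_u=0\}=-\sigma_u-B(X_u)$. So it equals $\delta_p$ on all of $Z$.
\end{proof}

\subsection{Sharp localization theorem}
Let $\tau$ be a tope, and let $\cN(\tau)$ be the set of $u\in\cN$ which are negative on $\tau$. Define the open polyhedron
$$\hat\tau:=\{v\in V\,|\,\ell_u(v)<0\text{ for all }u\in\cN(\tau)\}.$$
We have $Z^\circ\subset\tau-B(X)\subset\hat\tau$.

For $u\in\cN$, the group $(u,\Gamma)$ is infinite cyclic and contains $\ell_u(\Gamma)$. Choose $\beta\in\tau$ so small that $|(u,\beta)|$ is less than the positive generator of this group, for all $u\in\cN$. Then $\beta$ lies on no proper flat, so $\cF_\beta(X)=DM(X)$. A lattice point $\gamma$ lies in $\beta+Z$ when $\ell_u(\gamma)\le(u,\beta)$ for all $u\in\cN$, that is, when $\gamma\in Z\cap\hat\tau$.

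Thus, given $f\in\cF(X)$, there is a unique $f^\tau\in DM(X)$ which agrees with $f$ on $Z\cap\hat\tau$. The next theorem shows in particular that it is the function $f^\tau$ of \cite{DPV1}. We set
$$D(f,\tau):=\{p\in Z\cap\Gamma\,|\,f(p)\ne f^\tau(p)\},\qquad\Omega(f,\tau):=V\setminus\bigcup_{p\in D(f,\tau)}S(p).$$

\begin{definition}
An open subset $W$ of $V$ is {\it star--shaped} if it contains every segment joining a point of $W$ to a point of $Z^\circ$.
\end{definition}

Every open convex set containing $\tau-B(X)$ is star--shaped.

\begin{theorem}[Sharp localization theorem]\label{sharp}
Let $f\in\cF(X)$ and let $\tau$ be a tope.
\begin{enumerate}[i)]
\item The set $\Omega(f,\tau)$ is open, star--shaped and contains $\hat\tau$. We have $f=f^\tau$ on $\Omega(f,\tau)$.
\item For an open star--shaped set $W$ containing $\tau$, the following conditions are equivalent:
\begin{enumerate}[a)]
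\item $f$ agrees on $W$ with a quasi--polynomial;
\item $W$ does not meet the finite set $D(f,\tau)$;
\item $W\subset\Omega(f,\tau)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Write $D$ and $\Omega$ for these two sets.

{\it i)} By Formula (\ref{basis}),
\begin{equation}\label{defect}
f-f^\tau=\sum_{p\in D}(f(p)-f^\tau(p))\,\phi_p.
\end{equation}
By Lemma \ref{shadow}, this function vanishes on the open set $\Omega$. A point $p\in D$ lies in $Z\setminus\hat\tau$, so $\ell_u(p)=0$ for some $u\in\cN(\tau)$. Hence $S(p)$ does not meet $\hat\tau$.

Let $v\in\Omega$, $z\in Z^\circ$ and $p\in D$. There is $u\in\cN$ with $\ell_u(p)=0$ and $\ell_u(v)<0$. Since also $\ell_u(z)<0$, the segment $[z,v]$ does not meet $S(p)$. Thus $\Omega$ is star--shaped.
\smallskip

{\it ii)} Two quasi--polynomials which agree on an open cone are equal. So the quasi--polynomial in {\it a)} must be $f^\tau$, and {\it a)} implies {\it b)}. By {\it i)}, {\it c)} implies {\it a)}.

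Assume that {\it c)} fails. The open set $W$ then contains an interior point $v$ of $S(p)$, for some $p\in D$. We have $\ell_u(v)>0$ for all $u\in\cN$ with $\ell_u(p)=0$. Hence $z:=p+\epsilon(p-v)$ lies in $Z^\circ$ for small $\epsilon>0$. As $p\in[z,v]\subset W$, condition {\it b)} fails.
\end{proof}

\subsection{The common domain}
When we ask for a statement valid for all $f$, we get an exact answer with no restriction on the shape of the domain.

\begin{theorem}\label{common}
Let $\tau$ be a tope and $\gamma\in\Gamma$. We have $f(\gamma)=f^\tau(\gamma)$ for all $f\in\cF(X)$ if and only if
$$\ell_u(\gamma)\notin N_u\qquad\text{for all }u\in\cN(\tau).$$
\end{theorem}
\begin{proof}
Each $p\in D(f,\tau)$ satisfies $\ell_u(p)=0$ for some $u\in\cN(\tau)$. If the condition holds, Lemma \ref{shadow} {\it ii)} gives $\phi_p(\gamma)=0$, and we conclude by Formula (\ref{defect}).

Conversely, assume that $\ell_u(\gamma)\in N_u$ for some $u\in\cN(\tau)$. The characteristic function $\psi$ of $\Gamma\cap u^\perp$ is supported on $\langle X_u\rangle=u^\perp$ and is killed by each $\nabla_a$, $a\in X_u$. So $\psi\in\cF_0(X_u)$, and $f:=\cP_X^u*\psi$ lies in $\cF(X)$. As $f$ vanishes where $\ell_u<0$, we have $f^\tau=0$. But $|f(\gamma)|$ is the number of solutions of
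$$\sum_{a\in X\setminus X_u}n_a|(u,a)|=\ell_u(\gamma),\qquad n_a\in\NN,$$
which is not zero.
\end{proof}

If $X$ is unimodular, then $N_u$ contains all the non negative elements of $(u,\Gamma)$, and the common domain is exactly $\hat\tau\cap\Gamma$. In general it is larger, because of the gaps of the semigroups $N_u$. The polyhedron $\hat\tau$ itself can already be larger than $\tau-B(X)$.

\begin{example}
In $\ZZ^3$, take
$$X:=[e_3+e_1,\ e_3-e_1,\ e_3+e_2,\ e_3-e_2,\ e_3+2e_1-2e_2].$$
The only rational planes through $e_3$ are $v_1=0$ and $v_2=0$. Let $\tau$ be the tope which contains $(1,1,n)$ for large $n$. These two planes give the inequalities $v_1>-3$ and $v_2>-1$ of $\hat\tau$, while the other elements of $\cN(\tau)$ are negative on $e_3$. So $(-2,0,n)\in\hat\tau$ for all large $n$. None of these points lies in $\tau-B(X)$, on which $v_1+v_2>-2$.
\end{example}

\section{The partition function}

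\subsection{Big cells}\label{cells}
Assume that $C(X)$ is pointed, and fix a big cell $\fc\subset C(X)$. It is an open convex polyhedral cone. If it meets a cone $C(Y)$, with $Y\subset X$, then it is contained in $C(Y)$, since the boundary of this cone consists of singular vectors.

We use the theorem of \cite{SV1}, \cite{DPV1} that $\cP_X$ agrees on $\fc-B(X)$ with an element $\cP_X^\fc$ of $DM(X)$. The sets $D(\cP_X,\tau)$ and $\Omega(\cP_X,\tau)$ are then the same for all topes $\tau\subset\fc$, and we denote them by $D(\fc)$ and $\Omega(\fc)$.

For $J\subset X$, set
$$z_J:=\sum_{J\subset Y\subset X,\ \fc\subset C(Y)}(-1)^{|Y|-s}.$$
Berline and Vergne \cite{BV} prove that $z_J=0$ unless $J=X_u^-$ for some $u$ with $X_u=\emptyset$, and that, for all $\gamma\in\Gamma$,
$$\cP_X^\fc(\gamma)=\sum_Jz_J\ \#\Big\{k\in\ZZ^X\,\Big|\,\sum k_aa=\gamma,\ \ k_a<0\Leftrightarrow a\in J\Big\},$$
the sum being over those $J$. By Lemma \ref{shadow} {\it ii)}, this reads $\cP_X^\fc=\sum_Jz_J\,\phi_{-a_J}$, while $\cP_X=\phi_0$. A list $J$ as above is the only sublist with sum $a_J$. Since $0\in\fc-B(X)$, it follows that $D(\fc)$ is the following set of vertices of $Z$:
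\begin{equation}\label{vertices}
D(\fc)=\{-a_J\,|\,J\ne\emptyset,\ z_J\ne0\}.
\end{equation}

\begin{example}
Let $X$ consist of two copies of each of $e_1$, $e_2$, $e_1+e_2$, and let $\fc=\{v_1>v_2>0\}$. Then
$$\cP_X^\fc(n_1,n_2)=\binom{n_2+3}{3}\Big(n_1+1-\frac{n_2}2\Big),$$
and $\fc-B(X)$ is given by $v_1>-4$, $v_2>-4$, $v_1-v_2>-2$. One finds $D(\fc)=\{(-2,0),(-2,-4),(-4,-4)\}$. The domain $\Omega(\fc)$ is the union of $\fc-B(X)$, of the strip $-4<v_2<0$, and of the triangle $v_2\le-4$, $v_1>-4$, $v_1-v_2<2$. In particular the inequality $v_1>-4$ can be dropped.
\end{example}

\subsection{Maximality of $\fc-B(X)$}
The set $\fc-B(X)$ is the interior of the polyhedron $Q:=\overline\fc+Z$, which contains $Z$. We show that each facet inequality of $Q$ is either sharp or entirely superfluous. We write $\ri$ for the relative interior.

\begin{proposition}\label{facets}
Let $\Phi$ be a facet of $Q$ with outer normal $u$, and set $G:=\overline\fc\cap u^\perp$.
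\begin{enumerate}[i)]
\item If $\ri G$ meets $\ri C(X_u)$, then $\ri\Phi$ contains the point $-\sigma_u$, and this point lies in $D(\fc)$.
\item Otherwise, $\cP_X=\cP_X^\fc$ on the open polyhedron $W$ defined by the inequalities of the other facets of $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Phi+\sigma_u=G-B(X_u)$, and therefore
\begin{equation}\label{relint}
\ri\Phi+\sigma_u=\ri G-\ri B(X_u).
\end{equation}
The function $g:=\cP_X-\cP_X^\fc$ vanishes in the interior of $Q$. Since $X_u$ does not span $V$, it satisfies $\nabla_{X\setminus X_u}g=\cP_{X_u}$.

Let $J\subset X\setminus X_u$ be different from $X_u^-$. The set $\Phi+\sigma_u-a_J$ is contained in $Q$ and has dimension $s-1$. On it, $u$ is constant and smaller than $\max_Qu$. As $u$ is not bounded below on $Q$, this set lies in no supporting hyperplane of $Q$. So its relative interior is interior to $Q$. Formula (\ref{expand}) then gives
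\begin{equation}\label{onfacet}
g(p)=\pm\cP_{X_u}(p+\sigma_u)\qquad\text{for }p\in\ri\Phi\cap\Gamma.
\end{equation}

{\it i)} A small positive multiple of a point of $\ri G\cap\ri C(X_u)$ lies in $\ri G\cap\ri B(X_u)$. So $-\sigma_u\in\ri\Phi$ by (\ref{relint}), and $g(-\sigma_u)=\pm1$ by (\ref{onfacet}).

{\it ii)} Assume that $g(p)\ne0$ for some $p\in\ri\Phi$. By (\ref{relint}) and (\ref{onfacet}), $\ri G$ meets $C(X_u)+\ri B(X_u)\subset\ri C(X_u)$, against our hypothesis. So $g$ vanishes on $W\cap Q$, which is the union of $\ri\Phi$ and of the interior of $Q$. As $D(\fc)\subset Q$, the convex set $W$ does not meet $D(\fc)$, and Theorem \ref{sharp} applies.
\end{proof}

\begin{theorem}\label{maximal}
Let $\fc$ be a big cell contained in $C(X)$.
\begin{enumerate}[i)]
\item The set $\fc-B(X)$ is maximal among the open convex sets on which $\cP_X$ is a quasi--polynomial if and only if the vectors of $X$ lie on $s$ half--lines.
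\item The set $\{\gamma\in\Gamma\,|\,\cP_X(\gamma)=\cP_X^\fc(\gamma)\}$ equals $(\fc-B(X))\cap\Gamma$ if and only if either $X$ is a basis of $\Gamma$, or $s=1$ and $X$ contains a generator of $\Gamma$.
\end{enumerate}
Moreover, if $|X|>s\ge2$, then $\cP_X=\cP_X^\fc$ at some lattice point of the boundary of $\fc-B(X)$.
\end{theorem}
\begin{proof}
We begin with an observation. Let $b\in X$ and $v\in\fc$. The half--line $v-\RR_{\ge0}b$ leaves the pointed cone $C(X)$ through a facet $F$ which does not contain $b$. The cone $F+\RR_{\ge0}b$ contains $v$ and is generated by a sublist of $X$. Thus
\begin{equation}\label{pull}
\fc\subset F+\RR_{\ge0}b,\qquad b\notin F.
\end{equation}

{\it i)} Assume that $X$ lies on $s$ half--lines. Then $\overline\fc=C(X)$ and $Q=C(X)-a_X$, so all the facets of $Q$ fall under Proposition \ref{facets} {\it i)}. An open convex set $W$ which strictly contains the interior of $Q$ has a point beyond some facet $\Phi$. By convexity it contains $\ri\Phi$, hence a point of $D(\fc)$. By Theorem \ref{sharp}, $\cP_X$ is not a quasi--polynomial on $W$.

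Conversely, assume that $\fc-B(X)$ is maximal. Let $u_1,\dots,u_N$ be the outer normals to the facets of $C(X)$. Each $B(X_{u_i})$ has dimension $s-1$, so $u_i$ is also the outer normal to a facet of $Q$. By Proposition \ref{facets} {\it ii)}, $\overline\fc$ must meet the relative interior of every facet of $C(X)$.

Take $b$ and $F$ as in (\ref{pull}). If $F'\ne F$ were another facet not containing $b$, then $\overline\fc\cap F'$ would lie in $(F+\RR_{\ge0}b)\cap F'=F\cap F'$, which does not meet $\ri F'$. So, for each $b\in X$, there is exactly one $i$ with $(u_i,b)\ne0$. Every index $i$ occurs, because $X$ spans $V$. Hence the $u_i$ are linearly independent. They span $V$, because $C(X)$ is pointed. Thus $C(X)$ is simplicial, and each $b$ lies on one of its $s$ edges.
\smallskip

{\it ii)} If $s=1$, we may take $\Gamma=\ZZ$ and all the elements of $X$ positive. Then $\fc-B(X)=(-a_X,\infty)$, and $\cP_X-\cP_X^\fc=\pm\phi_{-a_X}$ has support $-a_X-\sum_a\NN a$. This support contains all the integers $\le-a_X$ exactly when $1\in X$.

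If $|X|=s$, then $\cP_X^\fc$ is the characteristic function of the lattice $\Gamma'$ generated by $X$. The two functions differ precisely at the points of $\Gamma'$ outside $\fc-B(X)$. These are all the points of $\Gamma$ outside this set exactly when $\Gamma'=\Gamma$.

It remains to prove the last assertion of the theorem, so let $|X|>s\ge2$. We claim that some $a\in X$ lies on the boundary of $C(X)$ and satisfies $\fc\subset C(X\setminus\{a\})$. If some $b\in X$ is interior to $C(X)$, we use (\ref{pull}) and take $a$ on an edge of $C(X)$ not contained in $F$. Otherwise, Carath\'eodory's theorem gives a sublist of $s$ vectors whose cone contains $\fc$, and we take any $a$ outside this sublist.

Set $J:=X\setminus\{a\}$ and $p:=-a_J\in Z$. The sum which defines $z_J$ has two terms, of opposite signs, so $z_J=0$. A point of $D(\fc)$ has only one expression as $-a_{J'}$, so Formula (\ref{vertices}) shows that $p\notin D(\fc)$. Thus $\cP_X(p)=\cP_X^\fc(p)$. If $u$ is the outer normal to a facet of $C(X)$ containing $a$, then $(u,p)=-(u,a_X)=\max_Qu$. Hence $p$ is on the boundary of $Q$.
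\end{proof}

\begin{remark}
The larger open convex set provided by {\it i)} need not contain new lattice points. On the other hand, an open convex set remains convex when one boundary point is added. So, for $|X|>s\ge2$, there is always a convex domain of quasi--polynomiality with strictly more lattice points than $\fc-B(X)$.
\end{remark}

\subsection{The full set of agreement}
Inside the shadows, the terms of Formula (\ref{defect}) may cancel. We show that these cancellations can be as complicated as an arbitrary Diophantine equation. So a restriction on the shape of the domain, as in Theorem \ref{sharp}, is needed if the answer is to be polyhedral.

\begin{theorem}\label{dioph}
Let $P\in\ZZ[x_1,\dots,x_n]$. There are a list $X$ in $\ZZ^{n+3}$ with $C(X)=\RR_{\ge0}^{n+3}$, a big cell $\fc\subset C(X)$ and a vector $\eta\in\NN^3$ such that
$$\cP_X^\fc(x,\eta)-\cP_X(x,\eta)=P(x)\qquad\text{for all }x\in\NN^n.$$
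\end{theorem}
\begin{proof}
Let $d$ bound the degree of $P$ in each variable, and set $R(x):=\prod_j\binom{x_j+d}{d}$. Among the iterated differences of $R$ are the products $\prod_j\binom{x_j+d_j}{d_j}$, with $0\le d_j\le d$. They form a $\ZZ$--basis of the integer valued polynomials of degree at most $d$ in each variable. Hence
$$P(x)=\sum_{i=1}^Nc_i\,R(x-v_i),\qquad c_i\in\ZZ,\quad v_i\in\NN^n.$$
Choose a positive integer $M\ge\max_ic_i$. Write the elements of $\ZZ^n\times\ZZ^3$ as $(x,y,z,t)$. Let $X$ consist of $d+1$ copies of each of the basis vectors $e_1,\dots,e_n$, two copies of $e_y$, one copy of $e_z$, and the vectors
$$w_0:=(0,0,0,1),\qquad w_i:=(v_i,M-c_i,1,1),\quad1\le i\le N.$$

Let $L$ be an upper bound for the coordinates of all the $w_i$. Let $U$ be the open convex cone on which $t>0$ and all the other coordinates exceed $Lt$. A non negative combination of $X$ which lies in $U$ must involve some $w_i$ and each of $e_1,\dots,e_n,e_y,e_z$. So $U$ contains no singular vector, and it lies in a big cell $\fc$.

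At a lattice point of $U$ with $t=1$, every partition uses exactly one $w_i$. Counting the partitions, we obtain
$$\cP_X^\fc(x,y,z,1)=(y+1)R(x)+\sum_{i=1}^N(y+1-M+c_i)\,R(x-v_i).$$
Both sides are quasi--polynomials in $(x,y,z)$ and they agree when all the coordinates are large. So they agree everywhere.

Take $\eta:=(M-1,0,1)$. Then $\cP_X^\fc(x,\eta)=MR(x)+P(x)$. Since $z=0$, a partition of $(x,\eta)$ can only use $w_0$ among the $w_i$. Thus $\cP_X(x,\eta)=MR(x)$ for $x\in\NN^n$.
\end{proof}

\begin{remark}
For $P=x_1-x_2^2$, the set where $\cP_X=\cP_X^\fc$ meets a quadrant in the lattice points of a parabola. So it is not a finite union of sets defined by rational linear inequalities and congruences.

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M}, there is a polynomial $P$ whose zeros in $\NN^n$ project, on the first coordinate, onto a non recursive set. Hence, for one fixed pair $(X,\fc)$, no algorithm can decide whether a given rational polyhedron contains a lattice point at which $\cP_X=\cP_X^\fc$.
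\end{remark}

\end{document}
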